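\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pv}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\tfree}{t_{\mathrm{free}}}
\newcommand{\taufree}{\tau_{\mathrm{free}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}

\title{Mixing and relaxation time of the Aldous--Broder chain}
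\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an irreducible and aperiodic Markov chain on a finite set. The
Aldous--Broder chain records the position of $X$ together with the edge along
which $X$ last left each of the other states. It is a Markov chain on rooted
spanning trees, and in general it is not reversible, even if $X$ is. We determine
its total variation mixing time up to universal constants for every $X$. The
answer is the mixing time of $X$ plus the expected time that $X$ needs to visit
all vertices whose outgoing edge is not forced by the root. In particular, for
lazy random walk on any connected graph of minimum degree at least two, the mixing
time has the order of the cover time, while the relaxation time has the order of
the maximal hitting time. The method also removes the assumption of reversibility
from the comparison between lamplighter mixing times and cover times.
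\end{abstract}

\noindent\emph{AMS subject classification:} 60J10, 05C81, 05C05.\\
\emph{Keywords:} Aldous--Broder chain, random spanning tree, mixing time, cover
time, relaxation time, lamplighter chain.

\section{Introduction}

Let $P$ be an irreducible and aperiodic transition matrix on a finite set $V$ with
$|V|\ge2$, let $\pi$ be its stationary distribution, and let $X$ be the
corresponding Markov chain, which we call the walk. Let $G$ be the directed graph
on $V$ that has an edge $(x,y)$ whenever $x\ne y$ and $P(x,y)>0$. A \emph{spanning
tree rooted at $x$} is a map $T\colon V\setminus\{x\}\to V$ such that $(v,T(v))$
is an edge for each $v$, and such that iterating $T$ leads from any vertex to $x$.
Write $\CT_x$ for the set of these trees and $\CT$ for the union of the sets
$\CT_x$. The \emph{Aldous--Broder chain} is the Markov chain $(T_t)_{t\ge0}$ on
$\CT$ whose step from a tree rooted at $x$ is as follows.
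\begin{enumerate}
\item Choose $y$ with probability $P(x,y)$.
\item If $y\ne x$, insert the edge $(x,y)$ and erase the edge leaving $y$, so that
$y$ becomes the root. If $y=x$, change nothing.
\end{enumerate}
We denote its transition matrix by $Q$. The root moves as the walk $X$, and the
stationary distribution is
\[
\Pi(T)\ \propto\ \prod_{v}P\big(v,T(v)\big),
\]
the product being over the vertices other than the root \cite{AT89}. For lazy
random walk on an undirected graph, forgetting the root turns $\Pi$ into the
uniform distribution on spanning trees.

Once the walk has visited every vertex, no trace of the initial tree is left. This
observation lies behind the sampling algorithm of Aldous \cite{A90} and Broder
\cite{B89}, and it bounds the mixing time of $Q$ by a constant times the sum of
the mixing time and the cover time of $X$. We are concerned with the converse
question: can the chain reach equilibrium long before the walk has covered the
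graph? A few edges inherited from the initial tree might be impossible to detect
among the many new ones. We show that, up to constant factors, the only saving
comes from vertices whose outgoing edge could not have been chosen differently in
the first place.

\subsection{Main Results}

We first fix the quantities that appear in the statements. For a transition matrix
$M$ on a finite set, with stationary distribution $\mu$, put
\[
d_M(t):=\max_a\|M^t(a,\cdot)-\mu\|_{\TV},\qquad
\tmix(M):=\min\{t\ge0: d_M(t)\le\tfrac14\}.
\]
Let $\lambda_*(M)$ be the largest modulus of an eigenvalue of $M$ other than $1$.
The \emph{relaxation time} is $\trel(M):=1/(1-\lambda_*(M))$. For the walk $X$,
let $\tau_v:=\min\{t\ge0:X_t=v\}$ and $\taucov:=\max_v\tau_v$. The \emph{maximal
hitting time} and the \emph{cover time} are
\[
\thit:=\max_{x,v}\E_x[\tau_v],\qquad \tcov:=\max_x\E_x[\taucov].
\]

\begin{definition}\label{def:free}
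A vertex $v\ne x$ is \emph{free for $x$} if there are $T,T'\in\CT_x$ with
$T(v)\ne T'(v)$. Let $B_x$ be the set of vertices that are free for $x$, and let
$F_v:=\{x: v\in B_x\}$. We put
\[
\taufree:=\max_{v\in B_{X_0}}\tau_v,\qquad \tfree:=\max_x\E_x[\taufree],
\]
where the maximum over the empty set is $0$.
\end{definition}

Our results are the following. The main one is the lower bound in
Theorem~\ref{thm:mix}.

\begin{theorem}\label{thm:rel}
Let $\rho$ be the maximum over $v\in V$ of the spectral radius of the restriction
of $P$ to $F_v$, where the restriction to the empty set has spectral radius $0$.
Then
\[
\lambda_*(Q)=\max\{\lambda_*(P),\rho\},\qquad
\rho=\lim_{t\to\infty}\Big(\max_x\Pv_x[\taufree>t]\Big)^{1/t}.
\]
\end{theorem}

\begin{theorem}\label{thm:mix}
For every irreducible and aperiodic $P$, reversible or not,
\begin{equation}\label{eq:main}
\max\Big\{\tmix(P),\ \frac{\tfree}{616}\Big\}\ \le\ \tmix(Q)\ \le\
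3\,\tmix(P)+8\,\tfree .
\end{equation}
\end{theorem}

We say that $G$ is \emph{undirected} if $P(x,y)>0$ implies $P(y,x)>0$. Its
\emph{$2$-core} is then the largest subgraph, possibly empty, in which every
vertex has at least two neighbours. We call $P$ \emph{lazy} if $P(x,x)\ge\frac12$
for all $x$.

\begin{corollary}\label{cor:graphs}
If $G$ is undirected, then $\tfree$ is the expected time, from the worst starting
point, to visit every vertex of the $2$-core. If $P$ is lazy and reversible and
every vertex has at least two neighbours, then
\[
\tfrac12\,\thit\le\trel(Q)\le\thit,\qquad
\tfrac1{616}\,\tcov\le\tmix(Q)\le17\,\tcov .
\]
\end{corollary}

The proof of Theorem~\ref{thm:mix} also applies to the \emph{lamplighter chain}
over $P$. This is the chain on $\{-1,1\}^V\times V$ in which the walker moves from
$x$ to $y$ with probability $P(x,y)$, and the lamps at $x$ and at $y$ are replaced
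by independent uniform signs. Let $L$ be its transition matrix.

\begin{theorem}\label{thm:lamp}
For every irreducible and aperiodic $P$, reversible or not,
\[
\max\Big\{\tmix(P),\ \frac{\tcov}{80}\Big\}\ \le\ \tmix(L)\ \le\
3\,\tmix(P)+8\,\tcov .
\]
\end{theorem}

\begin{remark}
Ding, Lee and Peres \cite{DLP12} proved that the cover time of random walk on a
connected graph with edge set $E$ is of order $|E|(\E\max_v\eta_v)^2$, where
$\eta$ is the Gaussian free field pinned at one vertex. They also showed that it
can be approximated within a constant factor in deterministic polynomial time. By
Corollary~\ref{cor:graphs}, both statements hold for $\tmix(Q)$ when $P$ is lazy
random walk and the minimum degree is at least two. For example, on the torus
$\mathbb Z_n^d$ with $d$ fixed, $\tmix(Q)$ is of order $n^2$ if $d=1$, of order
$n^2\log^2n$ if $d=2$, and of order $n^d\log n$ if $d\ge3$.
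\end{remark}

\begin{remark}
Neither term in \eqref{eq:main} can be omitted, and $\tfree$ cannot be replaced by
$\tcov$. If $G$ is a tree or a directed cycle, then $\tfree=0$ and $Q$ is a copy
of $P$. For lazy random walk on a triangle with $n$ leaves attached to one corner,
$\tmix(P)$ is bounded, $\tfree$ and $\tmix(Q)$ are of order $n$, and $\tcov$ is of
order $n\log n$. We have made no effort to optimize the constants.
\end{remark}

\subsection{Previous Work}

The chain $Q$ was used by Anantharam and Tsoucas \cite{AT89} to prove the Markov
chain tree theorem, and by Aldous \cite{A90} and Broder \cite{B89} to generate
uniform spanning trees in the cover time. Propp and Wilson \cite{PW98} treated
directed graphs by coupling from the past, and Wilson \cite{W96} found a different
algorithm that is faster than the cover time. The upper bounds in
Theorems~\ref{thm:mix} and~\ref{thm:lamp} use the natural coupling that underlies
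this literature; see also Brown and Diaconis \cite{BD98} for chains in which new
information overwrites old. Evans, Pitman and Winter \cite{EPW06} identified the
scaling limit of the Aldous--Broder chain on the complete graph.

The spectrum of $Q$ is well understood through the work of Athanasiadis
\cite{A96} and of Biane and Chapuy \cite{BC17}, who factor the characteristic
polynomial in terms of principal minors of the base matrix. We therefore make no
claim of novelty for the eigenvalue formula in Theorem~\ref{thm:rel}, and include
it because it has a short probabilistic proof. Less is known about mixing. Kaiser,
Levine and Sava-Huss \cite{KLS} proved cutoff on the complete graph for the
uniform unicycle walk, a variant in which the root also carries an edge. To our
knowledge, the order of $\tmix(Q)$ was not known for general graphs.

For lamplighter chains, H\"aggstr\"om and Jonasson \cite{HJ97} studied the
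complete graph and the cycle. Peres and Revelle \cite{PR04} related the mixing
time to the cover time for transitive graphs, and \cite[Theorem~19.2]{LPW09}
covers all graphs. The lower bound there is first proved in separation distance.
It is then transferred to total variation by an inequality
\cite[Lemma~19.3]{LPW09} that requires reversibility. This route is not available
for $Q$, whose steps usually cannot be undone in one move, nor for $L$ when $P$ is
not reversible.

Our substitute is Lemma~\ref{lem:overwrite}. It shows that if a chain forgets its
initial labels, then the sets of labels that survive in three independent runs are
unlikely to have a common point. Intersections of independent uncovered sets were
used by Miller and Peres \cite{MP12} in the opposite direction, to bound mixing
times from above. Two ingredients of the lemma are borrowed from other subjects.
Correlating the output with a random input is the idea behind tracing attacks in
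data privacy \cite{DSSUV15}. Passing from a bound in probability to a bound in
mean, by discarding an event of small probability, is a simple case of the change
of density in Nikishin--Maurey factorization \cite{M74}.

\subsection{Outline}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} contains the
basic properties of free vertices and the two lemmas on which the lower bound
rests. Lemma~\ref{lem:overwrite} is probabilistic, and applies to sets of vertices
whose edges can be chosen independently of one another. Lemma~\ref{lem:boundary}
is combinatorial, and reduces the covering of all free vertices to the covering of
six such sets. Theorem~\ref{thm:rel} is proved in Section~\ref{sec:rel}, and the
mixing time bounds in Section~\ref{sec:mix}. Section~\ref{sec:further} lists some
questions that remain open.

\section{Notations}\label{sec:notation}

Paths are directed paths in $G$ and may have length zero. A path \emph{avoids} a
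set if none of its vertices, including its endpoints, belongs to that set. We say
that $u$ is an \emph{out-neighbour} of $v$ if $(v,u)$ is an edge. A set
$R\subseteq V$ is \emph{rooted at $o$} if $o\in R$ and every vertex of $R$ is
joined to $o$ by a path inside $R$. We write $\Pv_x$ and $\E_x$ for probability
and expectation when $X_0=x$. For $w\in\mathbb R^A$ and $U\subseteq A$ we put
$w(U):=\sum_{v\in U}w_v$, and $\|w\|$ is the Euclidean norm. Logarithms are
natural.

\section{Preliminaries}\label{sec:prelim}

For a transition matrix $M$ let
$\bar d_M(t):=\max_{a,b}\|M^t(a,\cdot)-M^t(b,\cdot)\|_{\TV}$. We use the standard
inequalities $d_M\le\bar d_M\le2d_M$ and $\bar d_M(s+t)\le\bar d_M(s)\bar d_M(t)$
\cite[Section~4.4]{LPW09}. They give
\begin{equation}\label{eq:submult}
\bar d_M\big(k\,\tmix(M)\big)\le2^{-k},\qquad k\ge1.
\end{equation}

The tree $T_t$ is a function of $T_0$ and of $X_0,\dots,X_t$. Its root is $X_t$,
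and for $v\ne X_t$,
\begin{equation}\label{eq:lastexit}
T_t(v)=\begin{cases}
T_0(v)&\text{if }\tau_v>t,\\
X_{s+1},\text{ where }s=\max\{r\le t:X_r=v\},&\text{if }\tau_v\le t.
\end{cases}
\end{equation}
We will often run several copies of the chain, started from trees with a common
root, by feeding the same walk into \eqref{eq:lastexit}.

Any set $R$ rooted at $o$ carries a tree rooted at $o$: send each vertex of
$R\setminus\{o\}$ to an out-neighbour in $R$ that is closer to $o$ within $R$.
Moreover, since $G$ is strongly connected, every tree on a subset of $V$ extends
to a spanning tree with the same root: send each remaining vertex to an
out-neighbour that is closer to the subset. The first lemma describes free
vertices in terms of paths.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[(a)] We have $v\in B_x$ if and only if $v$ has two distinct out-neighbours
from which $x$ can be reached by paths avoiding $v$.
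\item[(b)] If $x\in F_v$ and there is a path from $x$ to $y$ avoiding $v$, then
$y\in F_v$.
\item[(c)] If $G$ is undirected with $2$-core $K$, then
$\taufree=\max_{v\in K}\tau_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T\in\CT_x$, then the path in $T$ from $T(v)$ to $x$ avoids $v$.
Conversely, suppose that $u$ is an out-neighbour of $v$ and that a path from $u$
to $x$ avoids $v$. We may take the path to be simple. Together with the edge
$(v,u)$ it forms a tree rooted at $x$, which extends to some $T\in\CT_x$ with
$T(v)=u$.

(b) Append the path from $x$ to $y$ to the two paths given by (a).

(c) Let $X_0=x$. By (a), every vertex of $B_x$ lies on a cycle, so
$B_x\subseteq K$. Conversely, let $C$ be a cycle and let $c$ be a vertex of $C$
nearest to $x$. For $w\in C\setminus\{c\}$, both neighbours of $w$ on $C$ can reach
$c$, and then $x$, while avoiding $w$. Hence $C\setminus\{c\}\subseteq B_x$.

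Now let $v\in K\setminus(B_x\cup\{x\})$. It has at most one neighbour in the
component of $G-v$ containing $x$, so it has a neighbour in $K$ that lies in some
other component $D$. The graph induced on $(D\cap K)\cup\{v\}$ has an edge, and all
its vertices except possibly $v$ have degree at least two. It therefore contains a
cycle. This cycle has at least three vertices, so by the previous paragraph it
contains some $w\in D\cap B_x$. The walk has to pass through $v$ to reach $w$,
whence $\tau_v\le\tau_w\le\taufree$.
\end{proof}

Next we compare two copies of the chain that have the same initial root. Let
\[
\Delta(t):=\max_x\ \max_{T,T'\in\CT_x}\|Q^t(T,\cdot)-Q^t(T',\cdot)\|_{\TV}
\ \le\ \bar d_Q(t).
\]

\begin{lemma}\label{lem:single}
For all $t\ge0$, $v\in V$ and $x\in F_v$,
\[
\Pv_x[\tau_v>t]\ \le\ \Delta(t)\ \le\ \max_y\Pv_y[\taufree>t].
\]
\end{lemma}

\begin{proof}
Choose $T,T'\in\CT_x$ with $T(v)=a\ne T'(v)$, and drive both copies by the same
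walk. If $\tau_v\le t$, then by \eqref{eq:lastexit} either both trees contain the
edge $(v,a)$ at time $t$ or neither does. If $\tau_v>t$, then only the first one
does. The two probabilities of containing $(v,a)$ thus differ by exactly
$\Pv_x[\tau_v>t]$, which proves the first inequality.

For the second, any two trees in $\CT_y$ agree outside $B_y$. When they are driven
by the same walk, they coincide from time $\taufree$ on.
\end{proof}

Lemma~\ref{lem:single} controls one vertex at a time. A union bound over vertices
would lose a factor $\log|V|$ in the mixing time, and the next lemma avoids this
loss. In it, $U$ should be thought of as the set of labels that have not been
overwritten and $\xi$ as the new labels. Nothing is assumed about their joint law.

\begin{lemma}\label{lem:overwrite}
Let $A$ be a finite set and let $(U,\xi)$ be a random pair with $U\subseteq A$ and
$\xi\in\{-1,1\}^A$. For $\sigma\in\{-1,1\}^A$ define $Z^\sigma\in\{-1,1\}^A$ by
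\[
Z^\sigma_v:=\begin{cases}\sigma_v&\text{if }v\in U,\\
\xi_v&\text{if }v\notin U.\end{cases}
\]
Let $0<\ve<\frac14$, and suppose that for all $\sigma,\sigma'$ the laws of
$Z^\sigma$ and $Z^{\sigma'}$ are within $\ve$ in total variation. If $U_1,U_2,U_3$
are independent copies of $U$, then
\[
\Pv[U_1\cap U_2\cap U_3\ne\varnothing]\le8\ve+2\ve\log(1/\ve).
\]
In particular, this probability is less than $\frac1{12}$ when $\ve=2^{-8}$.
\end{lemma}

\begin{proof}
Write $+$ and $-$ for the two constant sign vectors. For each $v\in A$,
\begin{equation}\label{eq:marginal}
\Pv[v\in U]=\Pv[Z^+_v=1]-\Pv[Z^-_v=1]\le\ve.
\end{equation}
Put $a:=\sqrt{2\log(1/\ve)}$. We first show that
\begin{equation}\label{eq:weak}
\Pv[w(U)>a]\le4\ve\qquad\text{for every }w\in\mathbb R^A\text{ with }\|w\|=1.
\end{equation}
Let $S_\sigma(z):=\sum_vw_v\sigma_vz_v$. For each fixed $\sigma$, the hypothesis
gives
\[
\Pv[S_\sigma(Z^\sigma)>a]\le\Pv[S_\sigma(Z^+)>a]+\ve.
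\]
Now average this inequality over a uniformly random $\sigma$, independent of
$(U,\xi)$. Since $Z^+$ is independent of $\sigma$, Hoeffding's inequality bounds
the right side by $e^{-a^2/2}+\ve=2\ve$. On the left side we have
\[
S_\sigma(Z^\sigma)=w(U)+\sum_{v\notin U}w_v\sigma_v\xi_v .
\]
Given $(U,\xi)$, the last sum has a symmetric distribution, so it is non-negative
with probability at least $\frac12$. Hence $\frac12\Pv[w(U)>a]\le2\ve$, which is
\eqref{eq:weak}.

Next we discard an event of small probability. Let $\mathcal G$ be the set of
functions $g$ from the subsets of $A$ to $[0,1]$ such that $\E[g(U)]\ge1-4\ve$.
For $g\in\mathcal G$ define $p^g\in\mathbb R^A$ by
\[
p^g_v:=\E\big[g(U)\,\ind\{v\in U\}\big].
\]
These vectors form a non-empty compact convex set. Choose $g$ so that $p:=p^g$ has
the smallest norm. Then $\langle p,p^h-p\rangle\ge0$ for every $h\in\mathcal G$.
If $p\ne0$, take $w:=p/\|p\|$ and $h(U):=\ind\{w(U)\le a\}$, which belongs to
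$\mathcal G$ by \eqref{eq:weak}. We obtain
\[
\|p\|\le\langle w,p^h\rangle=\E\big[w(U)\,\ind\{w(U)\le a\}\big]\le a.
\]
Thus $\|p\|\le a$ in all cases.

Finally, $1\le(1-g(U_1))+(1-g(U_2))+g(U_1)g(U_2)$. By independence and
\eqref{eq:marginal},
\begin{align*}
\Pv[U_1\cap U_2\cap U_3\ne\varnothing]
&\le8\ve+\E\big[g(U_1)g(U_2)\,|U_1\cap U_2\cap U_3|\big]\\
&=8\ve+\sum_vp_v^2\,\Pv[v\in U]\ \le\ 8\ve+\ve a^2.
\end{align*}
For $\ve=2^{-8}$ the bound equals $(8+16\log2)/256<0.075$.
\end{proof}

To apply Lemma~\ref{lem:overwrite} to trees, we need a set of vertices whose edges
can be chosen in all combinations. For the rest of this section, fix a root $o$.

\begin{definition}\label{def:switch}
A set $A\subseteq V\setminus\{o\}$ is \emph{switchable} if every $v\in A$ has two
distinct out-neighbours $a_v,b_v$ from which $o$ can be reached by paths avoiding
$A$.
\end{definition}

\begin{corollary}\label{cor:switch}
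Suppose that $\bar d_Q(t)\le2^{-8}$ and that $A$ is switchable. With probability
at least $\frac{11}{12}$, three independent walks of length $t$ started at $o$
together visit every vertex of $A$.
\end{corollary}

\begin{proof}
Let $D$ be the set of vertices from which $o$ can be reached by a path avoiding
$A$. It is rooted at $o$, is disjoint from $A$, and contains all the vertices
$a_v$ and $b_v$. Given $\sigma\in\{-1,1\}^A$, take a tree on $D$ rooted at $o$ and
attach each $v\in A$ to $a_v$ if $\sigma_v=1$, and to $b_v$ otherwise. Extend the
result to a spanning tree $T^\sigma\in\CT_o$.

Drive the chains started at all the trees $T^\sigma$ by one walk. Let
$Z^\sigma_v=1$ if the chain started at $T^\sigma$ contains the edge $(v,a_v)$ at
time $t$, and let $Z^\sigma_v=-1$ otherwise. The vector $Z^\sigma$ is a fixed
function of the tree at time $t$, so the laws of any two of these vectors are
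within $\bar d_Q(t)$. Put $U:=\{v\in A:\tau_v>t\}$. By \eqref{eq:lastexit},
$Z_v^\sigma=\sigma_v$ for $v\in U$, while for $v\notin U$ the value $Z^\sigma_v$
is determined by the walk alone. So Lemma~\ref{lem:overwrite} applies.
\end{proof}

In general $B_o$ is not a union of a bounded number of switchable sets. On an
undirected cycle, for instance, every vertex other than $o$ is free, but a
switchable set has at most one element. We get around this by letting one run of
the walk select the sets that another run has to cover. For a set $R$ rooted at
$o$, define
\[
\partial R:=\{v\in B_o\setminus R:\ \text{some path from $v$ to $R$ has no
interior vertex in $B_o$}\}.
\]

\begin{lemma}\label{lem:boundary}
Let $R$ and $R'$ be rooted at $o$.
\begin{enumerate}
\item[(a)] The set $\partial R$ is a union of three switchable sets.
\item[(b)] If $\partial R\subseteq R'$ and $\partial R'\subseteq R$, then
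$B_o\subseteq R\cup R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bar R\supseteq R$ be the set of vertices from which $R$ can be reached
by a path that has no vertex in $B_o$, except possibly its last one. Then $\bar R$
is rooted at $o$. Also $\bar R\cap B_o=R\cap B_o$, so $\bar R$ is disjoint from
$\partial R$.

Every $v\in\partial R$ has an out-neighbour $a_v\in\bar R$, namely the second
vertex of the path in the definition of $\partial R$. Since $v\in B_o$,
Lemma~\ref{lem:free}(a) provides an out-neighbour $b_v\ne a_v$ and a path from
$b_v$ to $o$ avoiding $v$. Let $\phi(v)$ be the first vertex of this path that
lies in $\bar R\cup\partial R$. Note that $\phi(v)\ne v$.

Form an undirected graph on $\partial R$ by joining $v$ to $\phi(v)$ whenever
$\phi(v)\in\partial R$. Each of its subgraphs has at most as many edges as
vertices, and hence, if non-empty, has a vertex of degree at most two. The graph
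is therefore $3$-colourable. We claim that each colour class $A$ is switchable.

From any vertex of $\bar R$, the root can be reached inside $\bar R$, and thus
avoiding $A$. In particular this holds for each $a_v$. The root can also be
reached avoiding $A$ from any $u\in\partial R\setminus A$, by stepping first to
$a_u$. Now let $v\in A$. Then $\phi(v)\in\bar R\cup(\partial R\setminus A)$, and
the path from $b_v$ to $\phi(v)$ does not meet $\partial R$ before its last
vertex. So $o$ can be reached from $b_v$ avoiding $A$, as required.

(b) Suppose that $B_o\setminus(R\cup R')$ is not empty, and choose a vertex $v$ in
it whose distance to $R\cup R'$ is minimal. A shortest path from $v$ to $R\cup R'$
has no interior vertex in $R\cup R'$. By the choice of $v$, it has no interior
vertex in $B_o$ either. If the path ends in $R$, then
$v\in\partial R\setminus R'$. If it ends in $R'$, then
$v\in\partial R'\setminus R$. Both contradict the hypothesis.
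\end{proof}

\section{Relaxation time bounds}\label{sec:rel}

\subsection{Proof of Theorem~\ref{thm:rel}}

By Lemma~\ref{lem:free}(b), a walk started in $F_v$ stays in $F_v$ until it hits
$v$, and $v\notin F_v$. Hence $\Pv_x[\tau_v>t]$, for $x\in F_v$, is the sum of row
$x$ of the $t$-th power of the restriction of $P$ to $F_v$. Put
\[
m(t):=\max_v\max_{x\in F_v}\Pv_x[\tau_v>t].
\]
The spectral radius formula gives $m(t)^{1/t}\to\rho$, and $\rho<1$ by
irreducibility. By Lemma~\ref{lem:single} and a union bound,
\[
m(t)\le\Delta(t)\le\max_x\Pv_x[\taufree>t]\le|V|\,m(t).
\]
This proves the second assertion of the theorem, and shows that
$\Delta(t)^{1/t}\to\rho$.

Let $\mathcal M$ be the space of complex measures on $\CT$ that give total mass
zero to every $\CT_x$. Because the root moves according to $P$, the map
$\nu\mapsto\nu Q$ preserves $\mathcal M$ and acts on the quotient by $\mathcal M$
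as $P$. The eigenvalues of $Q$ are therefore those of $P$ together with those of
the restriction of $Q$ to $\mathcal M$. The space $\mathcal M$ is spanned by the
differences $\delta_T-\delta_{T'}$ of point masses at trees with a common root. So
the spectral radius of the restriction is $\lim_t\Delta(t)^{1/t}=\rho$. \qed

\subsection{Proof of the relaxation time bounds in Corollary~\ref{cor:graphs}}

Assume that $P$ is lazy and reversible and that every vertex has at least two
neighbours. By Lemma~\ref{lem:free}(c) we have $\taufree=\taucov$. Let $P_v$ be
the restriction of $P$ to $V\setminus\{v\}$ and let $\rho_v$ be its spectral
radius. Since
\[
\max_v\Pv_x[\tau_v>t]\le\Pv_x[\taucov>t]\le\sum_v\Pv_x[\tau_v>t],
\]
Theorem~\ref{thm:rel} gives $\rho=\max_v\rho_v$. The eigenvalues of $P$ are real
and non-negative, so Cauchy interlacing gives $\lambda_*(P)\le\rho_v$ for each
$v$. Consequently
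\[
\trel(Q)=\max_v\frac1{1-\rho_v}.
\]
The matrix $(I-P_v)^{-1}$ has non-negative entries, spectral radius
$1/(1-\rho_v)$, and row sums $\E_x[\tau_v]$. Thus $1/(1-\rho_v)\le\thit$. The same
matrix is self-adjoint with respect to $\pi$, so
\[
\E_\pi[\tau_v]=\langle\ind,(I-P_v)^{-1}\ind\rangle_\pi\le\frac1{1-\rho_v}.
\]
The lower bound on $\trel(Q)$ now follows from the inequality
$\thit\le2\max_v\E_\pi[\tau_v]$, which holds for every irreducible chain
\cite[Lemma~10.2]{LPW09}. \qed

\section{Mixing time bounds}\label{sec:mix}

\subsection{Proof of the upper bound of Theorem~\ref{thm:mix}}\label{sec:upper}

Start two copies of the chain from arbitrary trees, and let $s:=3\,\tmix(P)$. By
\eqref{eq:submult}, the two walks can be coupled so that they are at the same
vertex at time $s$ with probability at least $\frac78$. On this event, let them
move together afterwards. The two trees at time $s$ then have a common root, so
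they merge once the walk has visited every vertex that is free for this root. Let
$u:=\lfloor8\,\tfree\rfloor$. By Markov's inequality, merging takes more than $u$
steps with probability at most $\tfree/(u+1)\le\frac18$. Hence
$d_Q(s+u)\le\bar d_Q(s+u)\le\frac14$. \qed

\subsection{Proof of the lower bound of Theorem~\ref{thm:mix}}\label{sec:lower}

The root is a function of the tree, so $d_P\le d_Q$ and $\tmix(P)\le\tmix(Q)$. In
particular $\tmix(Q)\ge1$. From now on put
\[
t:=8\,\tmix(Q),\qquad\ve:=2^{-8}.
\]
By \eqref{eq:submult} and Lemma~\ref{lem:single},
\begin{equation}\label{eq:facts}
d_P(t)\le\bar d_Q(t)\le\ve,\qquad
\Pv_x[\tau_v>t]\le\ve\quad\text{whenever }x\in F_v.
\end{equation}
We have to show that $\tfree\le77\,t$. We first bound the time needed to cover
$B_o$ in terms of the hitting time of $o$.

\begin{lemma}\label{lem:cover}
For $o\in V$ let $h(o):=\max_x\E_x[\tau_o]$. Then
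$\E_o[\taufree]\le12\,(t+h(o))$.
\end{lemma}

\begin{proof}
Cut the walk started at $o$ into \emph{tours}. A tour begins at $o$ and ends at
the first visit to $o$ that occurs at least $t$ steps later. By the strong Markov
property, the tours are independent and identically distributed, and their
expected length is at most $t+h(o)$. Call three consecutive tours a \emph{round}.

The set of vertices visited in a round is rooted at $o$, because the round ends at
$o$. The first $t$ steps of its three tours are independent walks from $o$. By
Corollary~\ref{cor:switch}, a round visits all of any given switchable set with
probability at least $\frac{11}{12}$.

Let $R$ and $R'$ be the sets visited in the first two rounds. They are
independent. Conditioning on $R$ and using Lemma~\ref{lem:boundary}(a), we get
\[
\Pv_o[\partial R\not\subseteq R']\le\tfrac3{12}.
\]
Conditioning on $R'$ instead gives the same bound for
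$\Pv_o[\partial R'\not\subseteq R]$. By Lemma~\ref{lem:boundary}(b), the two
rounds cover $B_o$ with probability at least $\frac12$.

Now group the tours into consecutive blocks of six. The index of the first block
that covers $B_o$ is a stopping time of mean at most $2$, and a block has expected
length at most $6(t+h(o))$. Wald's identity completes the proof.
\end{proof}

It may happen that no suitable vertex $o$ can be hit quickly from everywhere, so
we distinguish two cases.

\subsubsection{Some vertex is free for many roots}

Suppose that $\pi(F_o\cup\{o\})\ge\frac12$ for some $o\in V$. By
\eqref{eq:facts}, from any starting point the walk is in $F_o\cup\{o\}$ at time
$t$ with probability at least $\frac12-\ve$. From there it hits $o$ within $t$
further steps with probability at least $1-\ve$. So
\[
\Pv_x[\tau_o\le2t]\ge(\tfrac12-\ve)(1-\ve)\ge\tfrac25\qquad\text{for every }x,
\]
and therefore $h(o)\le5t$.

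Start the walk at any $x$. By Lemma~\ref{lem:free}(b), each vertex of $B_x$ that
has not been visited by time $\tau_o$ belongs to $B_o$. The strong Markov property
and Lemma~\ref{lem:cover} give
\[
\E_x[\taufree]\le h(o)+12\,(t+h(o))\le77\,t.
\]

\subsubsection{No vertex is free for many roots}

Suppose that $\pi(F_v\cup\{v\})<\frac12$ for all $v\in V$. Fix $x$ with
$B_x\ne\varnothing$. For $v,v'\in B_x$, write $v\preceq v'$ if every path from $x$
to $v'$ contains $v$. This relation is reflexive and transitive. We show that any
two distinct vertices $v,v'\in B_x$ are comparable.

By our assumption there is a vertex $z$ outside $F_v\cup F_{v'}\cup\{v,v'\}$. By
Lemma~\ref{lem:free}(b), every path from $x$ to $z$ contains both $v$ and $v'$.
Take one such path, and suppose without loss of generality that its last vertex in
$\{v,v'\}$ is $v'$. Its final segment is then a path from $v'$ to $z$ avoiding
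$v$. If there were a path from $x$ to $v'$ avoiding $v$, the concatenation would
lead from $x$ to $z$ avoiding $v$, which is impossible. Hence $v\preceq v'$.

It follows that there is $v^*\in B_x$ with $v\preceq v^*$ for all $v\in B_x$. Thus
$\taufree=\tau_{v^*}$ for the walk started at $x$. Until time $\tau_{v^*}$ the
walk stays in $F_{v^*}$, so \eqref{eq:facts} and the Markov property give
$\Pv_x[\tau_{v^*}>kt]\le\ve^k$ for all $k\ge0$. Therefore
$\E_x[\taufree]\le t/(1-\ve)\le2t$.

In both cases $\tfree\le77\,t=616\,\tmix(Q)$, and Theorem~\ref{thm:mix} is proved.
\qed

\subsection{Proof of the remaining assertions of Corollary~\ref{cor:graphs}}

The description of $\tfree$ is Lemma~\ref{lem:free}(c). If every vertex has at
least two neighbours, it gives $\tfree=\tcov$. For a lazy reversible chain we have
$\tmix(P)\le2\max_v\E_\pi[\tau_v]+1$ by \cite[Theorem~10.14]{LPW09}, and this is
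at most $3\,\tcov$. Substituting into \eqref{eq:main} gives the bounds on
$\tmix(Q)$. \qed

\subsection{Proof of Theorem~\ref{thm:lamp}}

For the upper bound, use the coupling of Section~\ref{sec:upper}. After the
walkers have met at time $3\,\tmix(P)$, let the two copies use the same steps and
the same new signs. They agree as soon as the common walk has covered $V$.

For the lower bound, $\tmix(P)\le\tmix(L)$ by projection. Put $t:=8\,\tmix(L)$, so
that $\bar d_L(t)\le\ve:=2^{-8}$. Fix $o\in V$ and let $A:=V\setminus\{o\}$. For
each $\sigma\in\{-1,1\}^A$, start the chain with the walker at $o$, the lamp at
$o$ equal to $1$, and the other lamps given by $\sigma$. Drive all these copies by
the same walk and the same new signs. At time $t$, their lamps on $A$ have the
form $Z^\sigma$ of Lemma~\ref{lem:overwrite}, with $U=\{v\in A:\tau_v>t\}$.

By \eqref{eq:marginal}, $\Pv_o[\tau_v>t]\le\ve$ for all $v$. As $o$ is arbitrary,
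$\thit\le t/(1-\ve)\le2t$. Define tours and rounds as in the proof of
Lemma~\ref{lem:cover}. A round has expected length at most $9t$, and by
Lemma~\ref{lem:overwrite} it covers $V$ with probability at least $\frac{11}{12}$.
Wald's identity gives
\[
\E_o[\taucov]\le\tfrac{12}{11}\cdot9t\le10\,t=80\,\tmix(L). \tag*{\qed}
\]

\section{Further directions}\label{sec:further}

Our bounds determine the order of the mixing time, but say nothing about its
leading constant. For lazy random walk on graphs of minimum degree at least two,
Corollary~\ref{cor:graphs} shows that $\trel(Q)=o(\tmix(Q))$ holds exactly when
$\thit=o(\tcov)$. We do not know whether this condition implies cutoff. The case
of the torus $\mathbb Z_n^d$ with $d\ge3$ would be a natural place to start. There
the lamplighter chain has cutoff at half the cover time \cite{MP12}.

The time reversal of $Q$ has the same stationary distribution and the same
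eigenvalues, but no formula like \eqref{eq:lastexit}, and our proof does not apply
to it. The same is true of the locally Markov walks of \cite{KLS}, in which the
next exit from a vertex depends on the previous one. In both cases it would be
interesting to know how the mixing time compares with the cover time.

\end{document}
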